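\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\un}{{\underline{n}}}
\newcommand{\ga}{\gamma}\newcommand{\si}{\sigma}\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\title[Minkowski-type bounds for Buchsbaum--Rim multiplicities]
{Sharp Minkowski-type bounds for Buchsbaum--Rim multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The inequalities of Teissier and Rees--Sharp bound the mixed multiplicities of ideals, and the
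multiplicity of a product of ideals, by the multiplicities of the factors. Their literal analogues
for the Buchsbaum--Rim multiplicities of modules are false.

We find and prove the sharp inequalities for modules of any rank over any Noetherian local ring of
dimension $d\ge1$. A mixed Buchsbaum--Rim multiplicity is at most the $d$-th elementary symmetric
mean of the $d$-th roots of the individual multiplicities. We also prove the corresponding Minkowski
inequality and, for formally equidimensional rings with $d\ge2$, determine its cases of equality.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge1$. The multiplicities and the mixed
multiplicities of $\m$-primary ideals satisfy
\begin{equation}\label{Eq.Ideals}
e(I_1,\dots,I_d)^d\le e(I_1)\cdots e(I_d),\qquad e(II')^{1/d}\le e(I)^{1/d}+e(I')^{1/d}.
\end{equation}
Teissier came to these inequalities through the Milnor numbers of plane sections,
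\cite{Teissier1973}, and proved them in the geometric case, \cite{Teissier1977}. The general case is
\cite{Rees-Sharp}. If $R$ is formally equidimensional and $d\ge2$, the second inequality is an equality
iff $\overline{I^p}=\overline{I'^q}$ for some $p,q>0$, see \cite{Teissier1978}, \cite{Rees-Sharp},
\cite{Katz1988}.

Now let $F$ be a free module of rank $r$ and let $S=R[T_1,\dots,T_r]$ be its symmetric algebra, so that
$F=S_1$. Put $N:=d+r-1$. By a {\em module of degree} $a\ge1$ we mean a submodule $M\subseteq S_a$ of
finite colength. Products of such modules are taken in $S$. The multiplicity of
\cite{Buchsbaum-Rim} is
\[
e(M):=\lim_{n\to\infty}\frac{N!}{n^N}\,\ell(S_{an}/M^n).
\]
In the equisingularity theory of complete intersections it plays the role that the multiplicity of
the Jacobian ideal plays for hypersurfaces, \cite{Gaffney}. For modules $M_1,\dots,M_N$ of degrees
$a_1,\dots,a_N$, the colength of $M_1^{n_1}\cdots M_N^{n_N}$ is a polynomial when all the $n_i$ are
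large. Its coefficient at $n_1\cdots n_N$ is the mixed multiplicity $e(M_1,\dots,M_N)$, and
$e(M,\dots,M)=e(M)$. The theory of these numbers was built in \cite{Kirby-Rees},
\cite{Kleiman-Thorup1994}, \cite{Kleiman-Thorup1996}; see also \cite{Cid-Ruiz}.

Much of the theory of ideals extends to this setting, but (\ref{Eq.Ideals}) does not extend by
replacing $d$ with $N$. Counterexamples to Minkowski-type inequalities for modules were recently
given in \cite{Jorge-Perez}; see also example \ref{Ex.Numbers}. This leaves the problem of finding
the best bounds for $e(M_1,\dots,M_N)$ and $e(MM')$ in terms of the multiplicities of the factors.
We solve it for all $d$ and $r$. To our knowledge no sharp bound was known when $d,r\ge2$.

\subsection{}
For a module $M$ of degree $a$ define the number $\|M\|\ge0$ by
\begin{equation}\label{Eq.Norm}
e(M)=\binom{N}{d}a^{r-1}\|M\|^d.
\end{equation}
Then $\|M^k\|=k\|M\|$, and $\|IS_a\|=e(I)^{1/d}$ for an $\m$-primary ideal $I$.

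\begin{Theorem}\label{Thm.Mixed}
Let $R$ be a Noetherian local ring of dimension $d\ge1$. Any submodules $M_1,\dots,M_N\subseteq F$ of
finite colength satisfy
\[
e(M_1,\dots,M_N)\le\binom{N}{d}^{-1}\sum_{\substack{A\subseteq\{1,\dots,N\}\\|A|=d}}\
\prod_{i\in A}e(M_i)^{1/d}.
\]
More generally, for modules of degrees $a_1,\dots,a_N$:
\[
e(M_1,\dots,M_N)\le\sum_{|A|=d}\ \prod_{i\in A}\|M_i\|\prod_{i\notin A}a_i.
\]
Equality holds when $M_i=I^{p_i}S_{a_i}$, for any $\m$-primary ideal $I$ and any integers $p_i\ge0$.
\end{Theorem}

\begin{Remark}
1. For $r=1$ this is the first inequality of (\ref{Eq.Ideals}). For $d=1$ the bound is the arithmetic
mean of the $e(M_i)$. Over a discrete valuation ring this case also follows from the local Hodge index
theorem, \cite{Yuan-Zhang}.

2. The exponents $p_i$ are arbitrary. So, over any given ring, no continuous homogeneous function of
$e(M_1),\dots,e(M_N)$ gives a better bound at any point.

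3. Take $N-j$ copies of $M\subseteq F$ and $j$ copies of $F$. The mixed multiplicity is then the
associated multiplicity $e^j(M)$ of \cite{Kleiman-Thorup1994} and \cite{Kirby-Rees}. The known bound
$e^j(M)\le e(M)$ improves to the sharp one, $e^j(M)\le\binom{N-j}{d}\binom{N}{d}^{-1}e(M)$.

4. In the proof we bound $e(M_1,\dots,M_N)$ by an average of mixed multiplicities of ideals. The
average runs over the cells of a large lattice simplex, and only its leading term matters.
Initial ideals of high powers were used for such purposes in \cite{Mustata} and
\cite{Kaveh-Khovanskii}. The convex function of \S\ref{Sec.Function} is a local analogue of the
transforms of \cite{Witt-Nystrom} and \cite{Boucksom-Chen}.
\end{Remark}

\subsection{}
The Minkowski inequality keeps the exponent $1/d$, whatever the rank. Denote by $\overline{M}$ the
integral closure of $M$, see \S\ref{Sec.Closure}.

\begin{Theorem}\label{Thm.Minkowski}
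Let $R$ be a Noetherian local ring of dimension $d\ge1$.
\\1. Modules of any degrees satisfy $\|MM'\|\le\|M\|+\|M'\|$. In particular, for submodules
$M,M'\subseteq F$ of finite colength:
\begin{equation}\label{Eq.Minkowski}
e(MM')\le2^{r-1}\Big(e(M)^{1/d}+e(M')^{1/d}\Big)^d.
\end{equation}
2. Suppose $R$ is formally equidimensional, $d\ge2$, and $M,M'\subsetneq F$. Then
(\ref{Eq.Minkowski}) is an equality iff one of the following holds:
\begin{itemize}
\item[(i)] $\overline{M}=\overline{M'}$;
\item[(ii)] $\overline{M}=\overline{IF}$ and $\overline{M'}=\overline{I'F}$, where $I,I'$ are
$\m$-primary ideals with $\overline{I^p}=\overline{I'^q}$ for some $p,q>0$.
\end{itemize}
\end{Theorem}

In particular, under the assumptions of part 2, one has $\overline{M}=\overline{M'}$ iff
$e(M)=e(M')=2^{-N}e(MM')$. This criterion needs no inclusion between $M$ and $M'$.

\subsection{}
Both theorems can be tested on very small modules.

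\begin{Example}\label{Ex.Numbers}
Let $R$ be regular and $d=r=2$, so $N=3$.

1. For $M=\m F$ and $M'=\m^2F$ the numbers $e(M)$, $e(M,M,M')$, $e(M,M',M')$, $e(M')$ are $3,5,8,12$, and
$e(MM')=54$. Since $5^3>3^2\cdot12$ and $54^{1/3}>3^{1/3}+12^{1/3}$, both inequalities of
(\ref{Eq.Ideals}) fail with the exponent $N$. On the other hand, $54=2(\sqrt3+\sqrt{12})^2$.

2. Raising the summands of a direct sum to a common power need not give equality. For $M=\m\oplus R$
and $M'=\m^2\oplus R$, formula (\ref{Eq.Integral}) below gives $e(M)=1$, $e(M')=4$ and
$e(MM')=14<2(1+2)^2$.
\end{Example}

We do not classify the cases of equality in theorem \ref{Thm.Mixed}.

\section{Preliminaries}
For $r=1$ all the statements are classical, so we assume $r\ge2$. For a vector $\ga$ we denote by
$|\ga|$ the sum of its entries. A (mixed) multiplicity of ideals is zero if one of the ideals is $R$;
with this convention (\ref{Eq.Ideals}) remains valid. Whenever finitely many modules are given,
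$c\ge1$ denotes an integer with $\m^cS_a\subseteq M$ for each of them.

\subsection{Buchsbaum--Rim polynomials}\label{Sec.Polynomials}
Let $K$ be a finite graded module over a Noetherian standard $\N^s$-graded $R$-algebra, and suppose a
power of $\m$ annihilates $K$. Its Hilbert series is a polynomial divided by a power of
$\prod_i(1-z_i)$. So $\ell(K_\un)$ is a polynomial when all the $n_i$ are large. {\em The coefficients of
top total degree in this polynomial are non-negative}, see e.g. \cite{HHRT}.

We need mixed multiplicities in algebras other than $S$. Call a standard graded $R$-algebra $G$
{\em admissible} if $G_n$ is free of rank $O(n^{r-1})$. Take submodules $M_i\subseteq G_{a_i}$ of finite
colength, $i=1,\dots,N$, and put $M^\un:=M_1^{n_1}\cdots M_N^{n_N}$. The colength of $M^\un$ is a polynomial
for large $\un$, \cite{Kirby-Rees}, \cite{Kleiman-Thorup1996}.

(Indeed, pass from $\prod_iG_{a_i}^{n_i}$ to $M^\un$ by replacing one factor at a time. The quotients that
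arise while the $i$-th group of factors is replaced form a finite module over the multi-Rees algebra of
$M_1,\dots,M_i,G_{a_i},\dots,G_{a_N}$, annihilated by a power of $\m$. In its Hilbert series set the
variables of $M_i$ and $G_{a_i}$ equal.)

The degree of this polynomial is at most $N$, because $\m^{c|\un|}$ annihilates the quotient by $M^\un$. Denote
its coefficient at $n_1\cdots n_N$ by $e_G(M_1,\dots,M_N)$. By the definition,
\begin{equation}\label{Eq.Homogeneity}
e_G(M_1^{k_1},\dots,M_N^{k_N})=k_1\cdots k_N\cdot e_G(M_1,\dots,M_N).
\end{equation}
For ideals $J_i$ of finite colength, the colength of $\prod_i(J_iS_{a_i})^{n_i}$ equals
$\rank S_{\sum a_in_i}\cdot\ell(R/J^\un)$. Multiply the leading forms of the two factors to get
\begin{equation}\label{Eq.Split}
e(J_1S_{a_1},\dots,J_NS_{a_N})=\sum_{|A|=d}e(J_i:\ i\in A)\prod_{i\notin A}a_i.
\end{equation}
This gives the sharpness statement of theorem \ref{Thm.Mixed}.

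\subsection{Integral closure}\label{Sec.Closure}
For a module $M$ of degree $a$, the closure $\overline{M}\subseteq S_a$ consists of the elements that are
integral over the subalgebra $R[M]\subseteq S$. Equivalently, they are integral over the ideal $MS$.
Our general reference is \cite{Swanson-Huneke}. We use two known facts about submodules of finite
colength in $F$.
\begin{itemize}
\item If $M\ne F$ then $e(M)>0$, \cite{Buchsbaum-Rim}.
\item (Rees' theorem for modules.) If $R$ is formally equidimensional, $M\subseteq P\subseteq F$ and
$e(M)=e(P)$, then $P\subseteq\overline{M}$; see \cite{Kleiman-Thorup1994}, \cite{Kirby-Rees},
\cite{Katz1995}.
\end{itemize}

If $R$ is a complete local domain then a module of any degree satisfies
\begin{equation}\label{Eq.Closure}
\ell(\overline{M^n}/M^n)=O(n^{N-1}).
\end{equation}
Indeed, $B=R[M]$ is an excellent domain with the same fraction field as $\bigoplus_nS_{an}$. So
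$\bigoplus_n\overline{M^n}/M^n$ is a finite $B$-module, and a power of $\m$ annihilates it. Finally,
$\dim B/\m B\le\dim B-1\le N$.

\subsection{Passing to complete domains}\label{Sec.Domains}
Let $\tilde R$ be the completion of $R[z]_{\m[z]}$. Extension of scalars to $\tilde R$ preserves all the
lengths. Let $R_1,\dots,R_s$ be the quotients of $\tilde R$ by its minimal primes of dimension $d$, and let
$m_j$ be the length of $\tilde R$ at the $j$-th prime. Each $R_j$ is a complete domain with infinite residue
field. Mark by the index $j$ the invariants of the images of our modules in $S\otimes R_j$. The
associativity formula, \cite{Kirby-Rees}, \cite{Kleiman-Thorup1994}, reads:
\begin{equation}\label{Eq.Associativity}
e(M_1,\dots,M_N)=\sum_jm_j\,e_j(M_1,\dots,M_N),\qquad\|M\|^d=\sum_jm_j\|M\|_j^d.
\end{equation}
By (\ref{Eq.Closure}) and (\ref{Eq.Associativity}), $\|M\|$ depends only on $\overline M$. If $R$ is formally
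equidimensional then all the minimal primes of $\tilde R$ occur here. In that case an element lies in
$\overline{M}$ iff it does so over every $R_j$.

For a complete local domain of dimension $d$ we use the following two theorems.
\begin{itemize}
\item \cite{Cutkosky}. Let $J_1,J_2,\dots$ be $\m$-primary ideals with $J_pJ_q\subseteq J_{p+q}$. Then both limits
below exist and
\begin{equation}\label{Eq.Volume}
\lim_{p\to\infty}\frac{d!\,\ell(R/J_p)}{p^d}=\lim_{p\to\infty}\frac{e(J_p)}{p^d}.
\end{equation}
\item \cite{Rees1989}. A Rees valuation $v$ of an $\m$-primary ideal is bounded by a multiple of the
$\m$-adic order. Hence for some $\kappa>0$ and all $j\ge1$:
\begin{equation}\label{Eq.Izumi}
\ell\big(R/\{h:\ v(h)\ge j\}\big)\ge\kappa j^d.
\end{equation}
\end{itemize}

\subsection{Ideals of initial coefficients}\label{Sec.Initial}
Let $\Gamma_a:=\{\ga\in\N^r:\ |\ga|=a\}$, ordered lexicographically. The {\em initial exponent} of
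$0\ne f=\sum f_\ga T^\ga\in S_a$ is the smallest $\ga$ with $f_\ga\ne0$. Note that $T_1^{\ga_1}$ then divides $f$.
For a module $M$ of degree $a$ and $\ga\in\Gamma_a$ define the ideal
\[
I_\ga(M):=\{f_\ga:\ f\in M,\ f_\beta=0\text{ for all }\beta<\ga\}.
\]
It contains $\m^c$. Filtering $S_a$ by initial exponents, and multiplying initial terms, we get
\begin{equation}\label{Eq.Initial}
\ell(S_a/M)=\sum_{\ga\in\Gamma_a}\ell\big(R/I_\ga(M)\big),\qquad
I_\ga(M)\,I_{\ga'}(M')\subseteq I_{\ga+\ga'}(MM').
\end{equation}
These ideals depend on the basis $T_1,\dots,T_r$ of $F$.

\subsection{The edgewise triangulation}\label{Sec.Triangulation}
Let $\Delta:=\{u\in\R_{\ge0}^r:\ |u|=1\}$, with the Lebesgue measure $du$ of total mass one, and let
$\Delta^\circ$ be its relative interior. The hyperplanes on which some sum $u_i+u_{i+1}+\dots+u_j$ is an
integer cut $b\Delta$ into $b^{r-1}$ unimodular simplices with vertices in $\Gamma_b$. Denote the set of these
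simplices by $\Sigma_b$. On each of them every coordinate varies by at most one.

Define $\omega:\Gamma_b\to\Z$ by $\omega(\ga)=\sum_{i\le j}(\ga_i+\dots+\ga_j)^2+L(\ga)$. Here $L$ is an integral
linear form, chosen so that
\begin{equation}\label{Eq.Weights}
\beta>\ga\ \text{ implies }\ \omega(\beta)<\omega(\ga).
\end{equation}
The interpolation of $\omega$ over $\Sigma_b$ is convex, and its domains of linearity are exactly the simplices.

This gives the standard degeneration of the Veronese algebra, cf. \cite{Sturmfels}. Let
$\cG\subset S[t,t^{-1}]$ be the $R[t]$-algebra generated by the elements $Y_\ga:=t^{\omega(\ga)}T^\ga$,
$\ga\in\Gamma_b$, placed in degree one. Fix $\beta\in\Gamma_{bn}$ and consider the monomials
$Y_{\ga^{(1)}}\cdots Y_{\ga^{(n)}}$ with $\sum_j\ga^{(j)}=\beta$. By unimodularity, exactly one of them is supported
on a face of the triangulation. By convexity, each of the others is obtained from it by multiplying by a
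positive power of $t$. Thus $\cG/t\cG$ is the Stanley--Reisner algebra $R[\Sigma_b]$: the monomials
supported on faces form an $R$-basis, and the other monomials vanish. This algebra is admissible.

\section{Proof of the bound for mixed multiplicities}
The proof of theorem \ref{Thm.Mixed} is in \S\ref{Sec.Proof.Mixed}. It uses two lemmas. The first
says that mixed multiplicities do not drop under degeneration. The second attaches to a module a convex
function on $\Delta^\circ$.

\subsection{Semicontinuity}
\begin{Lemma}\label{Thm.Semicontinuity}
Let $G$ be admissible and let $M_1,\dots,M_N\subseteq G_1$ have finite colength. Let
$\cG\subseteq G[t,t^{-1}]$ be a finitely generated standard graded $R[t]$-subalgebra, such that
$\cG[t^{-1}]=G[t,t^{-1}]$ and $G':=\cG/t\cG$ is admissible. Let $\cM_i\subseteq\cG_1$ be $R[t]$-submodules with
$\cM_i[t^{-1}]=M_i[t,t^{-1}]$ and $\m^c\cG_1\subseteq\cM_i$ for some $c$. Then their images $M_i'\subseteq G'_1$ satisfy
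\[
e_G(M_1,\dots,M_N)\le e_{G'}(M'_1,\dots,M'_N).
\]
\end{Lemma}
\begin{proof}
Let $C$ be a finite $R[t]$-module annihilated by a power of $\m$. Then $\ell(C/tC)-\ell(0:_Ct)$ is the length
of the localization of $C$ at $\m[t]$. Indeed, both sides are additive, and they agree on the quotients of
$(R/\m)[t]$ by prime ideals. Apply this to $C=\cG_{|\un|}/\cM^\un$. As $t$ is a non-zerodivisor on $\cG$, we get
\[
\ell(G'_{|\un|}/M'^{\un})-\ell(G_{|\un|}/M^\un)=\ell(K_\un),\qquad
K_\un:=(\cM^\un\cap t\cG)/t\cM^\un.
\]
The sum $K=\bigoplus_\un K_\un$ is an ideal in the Noetherian standard $\N^N$-graded $R$-algebra
$\bigoplus_\un\cM^\un/t\cM^\un$. It is finitely generated and each $K_\un$ has finite length, so a power of $\m$
annihilates $K$. By the displayed formula its Hilbert polynomial has degree at most $N$. By
\S\ref{Sec.Polynomials}, the coefficient at $n_1\cdots n_N$ is then non-negative.
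\end{proof}

In particular, mixed multiplicities are monotone: if $M'_i\subseteq M_i\subseteq G_1$ have finite colength, then
$e_G(M_1,\dots,M_N)\le e_G(M'_1,\dots,M'_N)$. To see this take $\cG=G[t]$ and $\cM_i=M'_i[t]+tM_i[t]$.

\subsection{The convex function of a module}\label{Sec.Function}
\begin{Lemma}\label{Thm.Function}
Let $M$ have degree $a$. For every $u\in\Delta^\circ$ the limit
\[
g_M(u):=\lim\frac{e\big(I_\ga(M^k)\big)^{1/d}}{k},\qquad
k\to\infty,\quad\ga\in\Gamma_{ak},\quad\frac{\ga}{ak}\to u,
\]
exists. The function $g_M$ is non-negative, bounded and convex, hence continuous, and $g_{M^p}=p\,g_M$.
If $M'$ has degree $a'$ then
\begin{equation}\label{Eq.Subadditive}
g_{MM'}\Big(\frac{au+a'u'}{a+a'}\Big)\le g_M(u)+g_{M'}(u').
\end{equation}
\end{Lemma}
\begin{proof}
For $\ga\in\Gamma_{ak}$ put $\rho(\ga):=e(I_\ga(M^k))^{1/d}$. By (\ref{Eq.Initial}) and (\ref{Eq.Ideals}) the
function $\rho$ is subadditive. As $\m^{ck}\subseteq I_\ga(M^k)$, we have $0\le\rho(\ga)\le C|\ga|$ for a constant $C$.

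Fix $0<\ep<\frac12$. Suppose that for each $l$ the $l$-th coordinates of $\ga/|\ga|$ and $\ga'/|\ga'|$ differ
from $u_l$ by at most $\ep u_l$. Put $p=\lfloor(1-2\ep)|\ga'|/|\ga|\rfloor$. Then $\ga'-p\ga\in\N^r$, so
\[
\frac{\rho(\ga')}{|\ga'|}\le\frac{\rho(\ga)}{|\ga|}+C\Big(2\ep+\frac{|\ga|}{|\ga'|}\Big).
\]
Thus the upper limit is at most the lower limit. Convexity follows from the subadditivity of $\rho$.
Inequality (\ref{Eq.Subadditive}) follows in the same way from
$I_\ga(M^k)I_{\ga'}(M'^k)\subseteq I_{\ga+\ga'}((MM')^k)$.
\end{proof}

\subsection{Proof of theorem \ref{Thm.Mixed}.}\label{Sec.Proof.Mixed}
In Steps 1 and 2 we bound the mixed multiplicity by integrals of products of the functions $g_{M_i}$.
In Step 3 we identify the $L^d$-norm of $g_M$. Step 4 is H\"older's inequality.

\medskip\noindent{\bf Step 1.}
Suppose $M_1,\dots,M_N$ have the same degree $b$. For $\si\in\Sigma_b$ let $J_\si(M_i)$ be the intersection of the
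ideals $I_\ga(M_i)$ over the vertices $\ga$ of $\si$. We claim:
\begin{equation}\label{Eq.Finite.Level}
e(M_1,\dots,M_N)\le\sum_{\si\in\Sigma_b}\ \sum_{|A|=d}e\big(J_\si(M_i):\ i\in A\big).
\end{equation}
Let $G=\bigoplus_nS_{bn}$ and let $\cG$ be the algebra of \S\ref{Sec.Triangulation}. For $f\in M_i$ with
initial exponent $\ga$ one has
\[
t^{\omega(\ga)}f=f_\ga Y_\ga+\sum_{\beta>\ga}t^{\omega(\ga)-\omega(\beta)}f_\beta Y_\beta.
\]
By (\ref{Eq.Weights}) the exponents of $t$ on the right are positive. Let $\cM_i\subseteq\cG_1$ be the
$R[t]$-module generated by all these elements. It satisfies the assumptions of lemma
\ref{Thm.Semicontinuity}, and its image in $G'=R[\Sigma_b]$ is $M'_i=\bigoplus_\ga I_\ga(M_i)Y_\ga$. Hence
$e(M_1,\dots,M_N)\le e_{G'}(M'_1,\dots,M'_N)$.

For $\si\in\Sigma_b$ let $S^\si$ be the polynomial ring over $R$ in the $r$ variables $Y_\ga$, $\ga\in\si$. Put
$M_i^\si:=\bigoplus_{\ga\in\si}I_\ga(M_i)Y_\ga\subseteq S_1^\si$. The module $M'^{\un}$ is a direct sum of terms
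$\mathfrak a_y\cdot y$, where $y$ runs over the monomials of degree $|\un|$ supported on faces. If $y$ is supported on $\si$,
then the ideal $\mathfrak a_y$ is also the coefficient of $y$ in $(M^\si)^\un$. Only $O(|\un|^{r-2})$ monomials are
supported on more than one simplex, and $\ell(R/\mathfrak a_y)=O(|\un|^d)$. So the colength of $M'^\un$ differs
from the sum of the colengths of the modules $(M^\si)^\un$ by $O(|\un|^{N-1})$. Therefore
\[
e_{G'}(M'_1,\dots,M'_N)=\sum_{\si\in\Sigma_b}e_{S^\si}(M_1^\si,\dots,M_N^\si).
\]
Finally, $M_i^\si\supseteq J_\si(M_i)S_1^\si$. Monotonicity and (\ref{Eq.Split}) give (\ref{Eq.Finite.Level}).

\medskip\noindent{\bf Step 2.}
We claim that modules of any degrees $a_i$ satisfy
\begin{equation}\label{Eq.Average}
e(M_1,\dots,M_N)\le\sum_{|A|=d}\Big(\prod_{i\notin A}a_i\Big)\int_\Delta\prod_{i\in A}g_{M_i}(u)\,du.
\end{equation}
When $M_i$ is replaced by $M_i^p$, both sides are multiplied by $p$. So we can assume that all the degrees are equal
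to $a$. For almost every $u\in\Delta^\circ$ and every $k$, the point $aku$ lies in a unique simplex
$\si=\si(k,u)\in\Sigma_{ak}$. Put $g_{i,k}(u):=\frac1k\,e(J_\si(M_i^k))^{1/d}$. Apply (\ref{Eq.Finite.Level}) to
$M_1^k,\dots,M_N^k$, and apply (\ref{Eq.Ideals}) to each summand. Every simplex accounts for the measure $(ak)^{1-r}$.
Using (\ref{Eq.Homogeneity}) and dividing by $k^N$ we get
\[
e(M_1,\dots,M_N)\le a^{r-1}\sum_{|A|=d}\int_\Delta\prod_{i\in A}g_{i,k}(u)\,du.
\]
The functions $g_{i,k}$ are bounded by $c\cdot e(\m)^{1/d}$. Let $\ga$ be a vertex of $\si(k,u)$ and put
$\ga'=\ga-(a,\dots,a)$. For large $k$ we have $\ga'\in\Gamma_{a(k-r)}$, and $\beta-\ga'\in\N^r$ for each vertex $\beta$ of
$\si$. By (\ref{Eq.Initial}),
\[
\m^{cr}I_{\ga'}(M_i^{k-r})\subseteq J_\si(M_i^k)\subseteq I_\ga(M_i^k).
\]
Now (\ref{Eq.Ideals}) and lemma \ref{Thm.Function} give $g_{i,k}(u)\to g_{M_i}(u)$. Dominated convergence proves
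(\ref{Eq.Average}).

\medskip\noindent{\bf Step 3.}
Let $R$ be a complete domain. We claim that a module $M$ of any degree $a$ satisfies
\begin{equation}\label{Eq.Integral}
\|M\|^d=\int_\Delta g_M(u)^d\,du.
\end{equation}
The inequality $\le$ is (\ref{Eq.Average}) for $M_1=\dots=M_N=M$. For the converse abbreviate
$I_\ga(M^{|\ga|/a})$ to $I_\ga$. For $u\in\Delta^\circ$ define $\ga=\ga(k,u)\in\Gamma_{ak}$ by
$\ga_l=\lfloor aku_l\rfloor$ for $l<r$. Each $\ga$ is obtained from a set of measure at most $(r-1)!\,(ak)^{1-r}$. So
(\ref{Eq.Initial}) gives
\[
\ell(S_{ak}/M^k)\ge\frac{(ak)^{r-1}}{(r-1)!}\int_\Delta\ell(R/I_{\ga(k,u)})\,du.
\]
By (\ref{Eq.Norm}) and Fatou's lemma, it is enough to show that for each $u\in\Delta^\circ$:
\begin{equation}\label{Eq.Fatou}
\liminf_{k\to\infty}\frac{d!\,\ell(R/I_{\ga(k,u)})}{k^d}\ge g_M(u)^d.
\end{equation}
We can assume $g_M(u)>0$. Fix a small $\ep>0$. Choose $q\ge1$ and $\beta\in\Gamma_{aq}$ so that the point
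$u'=\beta/(aq)$ satisfies $g_M(u')>g_M(u)-\ep>0$, and $u_l<(1+\ep)u'_l$ for all $l$. The ideals $I_{p\beta}$,
$p\ge1$, form a graded family. They are proper, since $g_M(u')>0$. By (\ref{Eq.Volume}),
\begin{equation}\label{Eq.Ray}
\lim_{p\to\infty}\frac{d!\,\ell(R/I_{p\beta})}{(pq)^d}=g_M(u')^d.
\end{equation}
Put $p=\lceil(1+\ep)k/q\rceil$ and $j=pq-k\le\ep k+q$. For large $k$ we have $p\beta-\ga\in\Gamma_{aj}$. Fix
$0\ne x\in\m^c$. Then $x^j\in I_{p\beta-\ga}$, so $I_\ga\subseteq(I_{p\beta}:x^j)$. Hence
\begin{align*}
\ell(R/I_{p\beta})&=\ell\big(R/(I_{p\beta}:x^j)\big)+\ell\big(R/(I_{p\beta}+x^jR)\big)\\
&\le\ell(R/I_\ga)+j\cdot\ell\big(R/(\m^{cpq}+xR)\big).
\end{align*}
As $\dim R/xR=d-1$, the last term is at most $C\ep k^d$ for large $k$, with $C$ independent of $\ep$. Combine this with
(\ref{Eq.Ray}) and let $\ep\to0$ to get (\ref{Eq.Fatou}).

\medskip\noindent{\bf Step 4.}
For a complete domain the theorem follows from (\ref{Eq.Average}), (\ref{Eq.Integral}) and H\"older's
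inequality for $d$ functions. For an arbitrary ring apply this to each $R_j$ of \S\ref{Sec.Domains} and sum, by
(\ref{Eq.Associativity}). It remains to use H\"older's inequality once more:
\[
\sum_jm_j\prod_{i\in A}\|M_i\|_j\le\prod_{i\in A}\Big(\sum_jm_j\|M_i\|_j^d\Big)^{1/d}=\prod_{i\in A}\|M_i\|.
\]
This proves theorem \ref{Thm.Mixed}.\qed

\section{The Minkowski inequality and its cases of equality}
The inequality itself is a quick consequence of (\ref{Eq.Integral}). In the case of equality with
$e(M)\ne e(M')$, the function $g_M$ turns out to be constant. We start by describing the modules with this
property.

\subsection{An auxiliary rigidity lemma.}
\begin{Lemma}\label{Thm.Rigidity}
Let $R$ be a complete domain with infinite residue field. Let $M\subsetneq F$ have finite colength, and let $I$ be
the ideal generated by the coordinates of the elements of $M$. If $g_M$ is constant for every basis of $F$, then
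$IF\subseteq\overline{M}$.
\end{Lemma}
\begin{proof}
Let $\ff_j$ be the ideal of $j\times j$ minors of a generating matrix of $M$. So $\ff_1=I$, and $\ff_r$ is
$\m$-primary. Let $V\supseteq R$ be a valuation ring of the fraction field of $R$, with valuation $v$. There is a basis
$U_1,\dots,U_r$ of $F\otimes V$ such that $MV=\bigoplus_l V\delta_lU_l$, with $0\le v(\delta_1)\le\dots\le v(\delta_r)$. Put
\[
\tau(v):=v(\delta_r)=v(\ff_r)-v(\ff_{r-1}).
\]
Note that $v(I)=v(\delta_1)\le\tau(v)$.

Let $v_1,\dots,v_m$ be the Rees valuations of $\ff_r$, with values in $\Z$. For $h\in R$ we have:
\begin{equation}\label{Eq.Test}
\text{if }v_i(h)\ge n\tau(v_i)\text{ for all }i,\text{ then }hS_n\subseteq\overline{M^n}.
\end{equation}
Indeed, the assumption means $h\,\ff_{r-1}^n\subseteq\overline{\ff_r^n}$. So $v(h)\ge n\tau(v)$, and hence
$hS_n\subseteq M^nV$, for every $V$. Thus $hS_n$ lies in every valuation ring of the fraction field of $S$ that contains
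$R[M]$.

If $v_i(I)=\tau(v_i)$ for all $i$, then (\ref{Eq.Test}) gives $IF\subseteq\overline M$. Assume that
$v_1(I)<\tau(v_1)$. We find a basis for which $g_M$ is not constant.

\medskip\noindent{\em Choice of the basis.}
For each $i$, the coefficient at $U_r$ defines a non-zero linear map from $F/\m F$ to the residue field of $v_i$.
Since $R/\m$ is infinite, we can choose a basis of $F$ with $T_1$ outside all the kernels. We claim that then, for
all $\ga\in\Gamma_k$:
\begin{equation}\label{Eq.Vertex}
v_i\big(I_\ga(M^k)\big)\ge\ga_1\tau(v_i).
\end{equation}
Write $v=v_i$ and $\tau=\tau(v_i)$. Extend $v$ to the monomial valuation $w$ of $V[U_1,\dots,U_r]$ with
$w(U_l)=\tau-v(\delta_l)$. Then $0\le w(U_l)\le\tau$ and $w(M)\ge\tau$. Also $w(T_1)=0$, since $w(U_r)=0$ and $U_r$
enters $T_1$ with a unit coefficient. Let $f\in M^k$ have initial exponent $\ga$. Write $f=T_1^{\ga_1}f'$, with $f'$ of
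degree $k-\ga_1$. Then $w(f')\ge k\tau$. So all the coefficients of $f'$ in the variables $U_l$ have value at least
$k\tau-(k-\ga_1)\tau=\ga_1\tau$. The same then holds in the variables $T_l$, and $f_\ga$ is one of these coefficients.
This proves (\ref{Eq.Vertex}).

\medskip\noindent{\em A count of lengths.}
Now write $v=v_1$ and $\tau=\tau(v_1)$. Extend $v$ to a valuation of $S$ by taking the least value of the coefficients. Put
$W_n:=\{f\in\overline{M^n}:\ v(f)\ge n\tau\}$. Choose $f_0\in M$ with $v(f_0)\le\tau-1$, and $0\ne x\in\m^c$. For
$j=\lfloor n/(v(x)+1)\rfloor$ consider the map
\[
S_j\to M^n,\qquad y\mapsto f_0^{n-j}x^jy.
\]
If the image of $y$ lies in $W_n$ then $v(y)\ge n\tau-n(\tau-1)-jv(x)\ge j$. By (\ref{Eq.Izumi}),
$\ell(\overline{M^n}/W_n)\ge\kappa j^d\rank S_j$. Together with (\ref{Eq.Closure}) and (\ref{Eq.Norm}) this gives, for some
$\eta>0$ and all large $n$:
\begin{equation}\label{Eq.Excess}
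\ell(S_n/W_n)\ge\frac{\|M\|^d+\eta}{d!\,(r-1)!}\,n^N.
\end{equation}

Let $J=I_\ga(M^k)$, with $\ga_1>0$. By (\ref{Eq.Vertex}) and (\ref{Eq.Test}) we have
$J^pS_{p\ga_1}\subseteq W_{p\ga_1}$ for all $p$. Compare the colengths, use (\ref{Eq.Excess}) and let $p\to\infty$. We get
$e(J)\ge\ga_1^d(\|M\|^d+\eta)$. Therefore $g_M(u)^d\ge u_1^d(\|M\|^d+\eta)$, so $g_M(u)>\|M\|$ when $u_1$ is close to
one. By (\ref{Eq.Integral}), $g_M$ is not constant.
\end{proof}

\subsection{Proof of theorem \ref{Thm.Minkowski}.}\

\medskip\noindent{\bf Step 1.}
Put $u=u'$ in (\ref{Eq.Subadditive}) to get $g_{MM'}\le g_M+g_{M'}$. Over a complete domain, (\ref{Eq.Integral}) gives
\begin{equation}\label{Eq.Triangle}
\|MM'\|=\|g_{MM'}\|_{L^d}\le\|g_M+g_{M'}\|_{L^d}\le\|M\|+\|M'\|.
\end{equation}
For an arbitrary ring use (\ref{Eq.Associativity}) and the triangle inequality for the norm
$(\sum_jm_j|x_j|^d)^{1/d}$. This proves part 1.

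\medskip\noindent{\bf Step 2.}
Now take the assumptions of part 2. The number $\|\cdot\|$ depends only on the integral closure. So (i) gives
equality, because $\|M^2\|=2\|M\|$. In case (ii) the equality reduces to that for the ideals $I,I'$.

Conversely, suppose $\|MM'\|=\|M\|+\|M'\|$, and put $\lambda:=\|M'\|/\|M\|>0$. As $d\ge2$, the norm
$(\sum_jm_j|x_j|^d)^{1/d}$ is strictly convex. So equality holds over each $R_j$, with the same ratio $\lambda$. Let $I$ and $I'$ be the
ideals generated by the coordinates of $M$ and $M'$. We prove:
\begin{itemize}
\item if $\lambda=1$ then $\overline{M}=\overline{M'}$;
\item if $\lambda\ne1$ then $IF\subseteq\overline M$ and $I'F\subseteq\overline{M'}$.
\end{itemize}
This is enough. Indeed, in the second case $\overline M=\overline{IF}$ and $\overline{M'}=\overline{I'F}$. The ideals
$I,I'$ are proper, as $e(M),e(M')>0$. The equality reads $e(II')^{1/d}=e(I)^{1/d}+e(I')^{1/d}$, and the classical theorem
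gives (ii).

By \S\ref{Sec.Domains}, both assertions can be checked over the rings $R_j$. From now on $R$ is a complete domain with
infinite residue field.

\medskip\noindent{\bf Step 3.}
Suppose $\lambda=1$. For modules $E,E'$ of degree one, and a rational $s=\frac{p}{p+q}\in[0,1]$, put
\[
\Phi_{E,E'}(s):=\frac{\|E^pE'^q\|^d}{(p+q)^d}=\frac{e(E^pE'^q)}{\binom Nd(p+q)^N}.
\]
By part 1 the function $\Phi_{E,E'}^{1/d}$ is convex, hence so is $\Phi_{E,E'}$. The function $\Phi_{M,M'}$ takes the same
value at $0$, $\frac12$ and $1$, so it is constant.

Let $P:=M+M'$. For $p,q,n\ge1$ consider $Q=M^{pn}P^{qn}$ and $Q'=P^{pn}M'^{qn}$. Then $Q+Q'=P^{(p+q)n}$, and
\[
(Q\cap Q')(Q+Q')\subseteq QQ'=M^{pn}M'^{qn}(Q+Q').
\]
By the determinant trick, $Q\cap Q'\subseteq\overline{M^{pn}M'^{qn}}$. The colength of $Q\cap Q'$ is the sum of the
colengths of $Q$ and $Q'$, minus that of $Q+Q'$. Let $n\to\infty$ and use (\ref{Eq.Closure}):
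\[
\Phi_{M,M'}(s)\le\Phi_{M,P}(s)+\Phi_{P,M'}(s)-\|P\|^d.
\]
The left side is constant. The right side is convex and agrees with it at $s=0$ and $s=1$, so it is constant too.
Hence both convex functions $\Phi_{M,P}$ and $\Phi_{P,M'}$ are affine. Their $d$-th roots are convex. But for $d\ge2$ the
$d$-th root of a non-constant non-negative affine function is strictly concave. So both functions are constant, and
$e(M)=e(P)=e(M')$. Rees' theorem for modules gives $\overline M=\overline P=\overline{M'}$.

\medskip\noindent{\bf Step 4.}
Suppose $\lambda\ne1$, and take any basis of $F$. Both inequalities in (\ref{Eq.Triangle}) are equalities. As $d\ge2$
and the functions are continuous, we get $g_{M'}=\lambda g_M$ and $g_{MM'}=(1+\lambda)g_M$ on $\Delta^\circ$. Then
(\ref{Eq.Subadditive}) gives, for every small vector $h$ parallel to $\Delta$:
\[
(1+\lambda)g_M(u)\le g_M(u+h)+\lambda g_M(u-h).
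\]
At a point where $g_M$ is differentiable this forces $(1-\lambda)\,dg_M(u)=0$. A convex function is locally Lipschitz and
differentiable almost everywhere, so $g_M$ is constant. So is $g_{M'}$. By lemma \ref{Thm.Rigidity},
$IF\subseteq\overline M$ and $I'F\subseteq\overline{M'}$.\qed

\end{document}
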